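\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\GI}{\textsc{Graph Isomorphism}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}

\title{Graph isomorphism with two forbidden induced subgraphs:\\ the complete dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kratsch and Schweitzer began the classification of the complexity of \GI{} in classes defined by two forbidden induced subgraphs. After work of Schweitzer and of Bonamy, Bousquet, Dabrowski, Johnson, Paulusma, and Pierron [Algorithmica 2021], six cases remained open, among them $P_7$-free triangle-free graphs.

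We give polynomial-time algorithms for all six. Hence, for any two graphs $H_1$ and $H_2$, isomorphism of $(H_1,H_2)$-free graphs is either solvable in polynomial time or as hard as the general problem. Our starting point is the cleaning argument that Chudnovsky, Czy\.zewska, Kluk, Pilipczuk, and Rz\k{a}\.zewski used to find sparse induced subgraphs in $P_7$-free graphs.
\end{abstract}

\section{Introduction}
The best known algorithm for \GI{} runs in quasipolynomial time~\cite{Babai}. On restricted classes of graphs, the problem is typically either solvable in polynomial time or \emph{GI-complete}, that is, polynomially equivalent to the unrestricted problem. It is natural to ask where the border lies for classes defined by forbidden induced subgraphs.

\paragraph{Forbidding two induced subgraphs.}
For one forbidden graph $H$ the answer is classical: the problem is polynomial if $H$ is an induced subgraph of $P_4$, and GI-complete otherwise~\cite{BC}. The case of two forbidden graphs is much harder. Kratsch and Schweitzer~\cite{KS} started its systematic study, and Schweitzer~\cite{Schweitzer} reduced the number of open cases to a finite one. Grohe and Schweitzer~\cite{GS} then solved the problem for every class of bounded clique-width. Bonamy et al.\ combined these results with new ones and arrived at the statement below.

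Here $+$ denotes disjoint union, and $S_{a,b,c}$ is the tree with three legs, of lengths $a,b,c$, attached to a common center. The \emph{paw}, \emph{diamond}, and \emph{gem} arise by adding a universal vertex to $P_1+P_2$, $P_3$, and $P_4$, respectively. Two unordered pairs of graphs are \emph{equivalent} if one can be turned into the other by repeatedly complementing both graphs or exchanging $K_3$ with the paw. These operations preserve the complexity of the problem~\cite{Bonamy}.

\begin{theorem}[Bonamy et al.~\cite{Bonamy}]\label{thm:known}
\GI{} on $(H_1,H_2)$-free graphs is polynomial-time solvable or GI-complete, except possibly when $(H_1,H_2)$ is equivalent to one of
\begin{gather*}
(K_3,P_7),\qquad (K_3,S_{1,1,3}),\qquad (K_3,S_{1,2,3}),\\
(\mathrm{diamond},P_1+P_5),\qquad (\mathrm{diamond},P_1+P_2+P_3),\qquad (\mathrm{gem},P_2+P_3).
\end{gather*}
\end{theorem}

The first of these classes has unbounded clique-width~\cite{LV}. For the other five, boundedness of clique-width was also left open in~\cite{Bonamy}. To our knowledge, none of the six isomorphism problems has been settled since.

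\paragraph{Cleaning in $P_7$-free graphs.}
Chudnovsky, Czy\.zewska, Kluk, Pilipczuk, and Rz\k{a}\.zewski~\cite{source} showed how to find optimal sparse induced subgraphs in $P_7$-free graphs of bounded clique number. Their argument repeatedly guesses a few vertices and groups the others by their neighbors among the guessed ones. If a vertex tells two groups apart, then certain pairs of anticomplete $P_3$s through these groups would extend to a $P_7$. This forces any two vertices of a third group to be comparable in one of two orders, and a lemma of Grzesik et al.~\cite{GKPP} lets the algorithm remove the interaction. What survives is organized into modules.

\paragraph{Our contribution.}
We carry this idea over to isomorphism testing and close all the remaining cases.

\begin{theorem}\label{thm:main}
For each of the six pairs $(H_1,H_2)$ in Theorem~\ref{thm:known}, isomorphism of vertex-colored $(H_1,H_2)$-free graphs can be decided in polynomial time.
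\end{theorem}

\begin{corollary}\label{cor:main}
For all graphs $H_1,H_2$, \GI{} on $(H_1,H_2)$-free graphs is polynomial-time solvable or GI-complete.
\end{corollary}

We make no attempt to optimize the exponents, some of which are very large.

\subsection{Technical overview}
In~\cite{source}, cleaning is paid for by guessing parts of an unknown solution. In our setting color refinement does this work. Two vertices of the same refined color have equally many neighbors in every color class. Their neighborhoods in a class are therefore comparable only if they are equal, so the two orders become two equivalence relations. If two equivalence relations together cover all pairs, one of them is universal.

Join two color classes when they are neither complete nor anticomplete, and call the resulting components \emph{pieces}. In a $P_7$-free triangle-free graph, the observation above implies that, after a few vertices are fixed, the vertices of each piece have only a bounded number of different neighborhoods outside it. Section~\ref{sec:pieces} shows that this property alone gives a polynomial-time algorithm. The natural recursion fixes one more vertex at each level and can be deep, but it branches on only polynomially many different vertex sets. The sets involved generalize bimodules~\cite{FHMV}. Related tools appear in Schweitzer's colored modular decompositions~\cite{Schweitzer} and in the flipped graphs of Grohe and Neuen~\cite{GN}.

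Section~\ref{sec:triangle} applies this to the three triangle-free classes. If only $S_{1,2,3}$ is excluded, the argument may indeed produce a $P_7$. We show that all color classes of the piece then have size two.

Sections~\ref{sec:diamond} and~\ref{sec:gem} treat the other three classes. As in~\cite{Bonamy,DDP}, we distinguish graphs with and without a large clique. In each case we reach the triangle-free theorem, bounded clique-width, or bounded color valence. The last of these was brought into this classification by Schweitzer~\cite{Schweitzer}.

\section{Preliminaries}
Graphs are finite and simple, and their vertices carry colors from a linearly ordered set. Isomorphisms preserve colors. A graph is \emph{$H$-free} if it has no induced copy of $H$, regardless of colors. We write $N(v)$ and $N[v]$ for open and closed neighborhoods, $N_X(v)$ for $N(v)\cap X$, and $\omega(G)$ for the clique number. Paths are written as sequences of vertices.

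A vertex outside a set $X$ is \emph{complete} or \emph{anticomplete} to $X$ if it is adjacent to all or to none of $X$, and \emph{mixed} on $X$ otherwise. Vertices $u,v$ are \emph{twins} if no third vertex is mixed on $\{u,v\}$. A \emph{cluster graph} is a disjoint union of cliques, or equivalently a $P_3$-free graph.

\subsection{Color refinement}
A partition $\cP$ of the vertex set is \emph{equitable} if, for all classes $X,Y$, all vertices of $Y$ have the same number of neighbors in $X$. \emph{Color refinement} computes in polynomial time the coarsest equitable partition that refines the coloring, together with an isomorphism-invariant order of its classes. To \emph{individualize} a vertex is to give it a new color of its own.

Distinct classes $X,Y$ are \emph{mixed} if they are neither complete nor anticomplete to each other. In that case every vertex of either class is mixed on the other class. Moreover, any two of the sets $N_X(y)$, $y\in Y$, are equal or incomparable, and not all of them are equal. Let $\Phi(\cP)$ be the graph on the classes whose edges are the mixed pairs. Singleton classes are isolated in $\Phi(\cP)$.

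The partition has \emph{valence at most $d$} if every vertex has at most $d$ neighbors or at most $d$ non-neighbors in each class.

\begin{lemma}\label{lem:far}
Let $X\neq Y$ be classes of an equitable partition, and suppose that the vertices of $Y$ have at least $d\geq1$ neighbors and at least $d$ non-neighbors in $X$. Then there are $y,y'\in Y$ with
\[|N_X(y)\setminus N_X(y')|=|N_X(y')\setminus N_X(y)|>d/2.\]
In particular, if $X,Y$ are independent and $d\geq2$, then $G[X\cup Y]$ contains an induced $P_2+P_3$.
\end{lemma}
\begin{proof}
Let $a$ and $b$ be the numbers of neighbors and non-neighbors, and fix $y\in Y$. Each vertex of $X$ misses a fraction $b/(a+b)$ of $Y$. Thus $|N_X(y)\setminus N_X(y')|$ averages $ab/(a+b)\geq d/2$ over $y'\in Y$, and it is zero for $y'=y$. For the last statement, take $y$ with two of its private neighbors and $y'$ with one.
\end{proof}

\subsection{Known algorithms}
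Call a class of colored graphs \emph{tractable} if isomorphism of its members can be decided in polynomial time.

\begin{theorem}\label{thm:tools}
For every fixed $d$, the following classes are tractable:
\begin{enumerate}
\item colored graphs of clique-width at most $d$~\cite{GS};
\item colored graphs for which color refinement gives a partition of valence at most $d$~\cite{Luks,Schweitzer}.
\end{enumerate}
\end{theorem}

We will often individualize a bounded number of vertices, refine, possibly delete the singleton classes, and arrive in a tractable class. This proves tractability: we find suitable vertices in one input by exhaustive search and try all their possible images in the other. Deleting singletons loses nothing, since the refined colors record adjacency to them. All our target classes can be recognized in polynomial time, once bounded clique-width is expressed as bounded rank-width~\cite{OS}.

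Boundedness of clique-width is unaffected by a bounded number of vertex deletions, complementations inside a set, and complementations between two disjoint sets~\cite{KLM}. Clique-width is bounded for $P_4$-free graphs, for $(\mathrm{diamond},P_5)$-free graphs~\cite{Brandstadt}, and for $(\mathrm{diamond},P_2+P_3)$-free graphs~\cite{DHP}. For fixed $t$, $(K_t,K_{3,3},P_8)$-free graphs have bounded treewidth, and so bounded clique-width, by~\cite{ALR} and Ramsey's theorem.

A \emph{split} is a partition of the vertices into two sides of size at least two, such that the edges between the sides are exactly all pairs from $F_1\times F_2$, for some subsets $F_1,F_2$ of the two sides. A graph is \emph{prime} if it is connected, has at least five vertices, and has no split. Prime graphs have no twins. The following reduction is standard; compare~\cite{KKZ}.

\begin{lemma}\label{lem:prime}
A hereditary class is tractable, with arbitrary colorings, if its prime members are.
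\end{lemma}
\begin{proof}
Treat components separately. A connected graph has a unique reduced split tree, computable in polynomial time. Its leaves are the vertices, and each inner node is labeled by a clique, a star, or a prime graph isomorphic to an induced subgraph of the input~\cite{Cunningham,GP}. Two colored graphs are isomorphic exactly when these labeled trees are. Root both trees at their centers and classify the subtrees bottom-up. At each node, color a vertex of the label graph by the isomorphism type of the subtree below it, and give the vertex pointing to the parent a special color. Only isomorphism tests between colored label graphs are needed.
\end{proof}

\section{Decomposing along pieces}\label{sec:pieces}

\begin{definition}
The \emph{types} of a set $K\subseteq V(G)$ are the equivalence classes of its vertices under having the same neighbors outside $K$. A \emph{piece} is a set $K$ together with an equitable partition $\cP$ of $G[K]$ such that $\Phi(\cP)$ is connected and every class is monochromatic and contained in one type. The piece is \emph{thin} if all its classes have size at most two.
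\end{definition}

A \emph{canonical labeling} orders the vertices so that isomorphic inputs give identical ordered colored graphs. This section proves the following.

\begin{theorem}\label{thm:pieces}
Fix $k$. A canonical labeling can be computed in polynomial time for colored graphs in which every piece is thin or has at most $k$ types.
\end{theorem}
\begin{proof}
A recursive call receives a set $K$ with at most $k$ types and an order of these types. It labels $G[K]$, where each vertex is colored by its original color and the index of its type. The initial call has $K=V(G)$, and calls with $|K|=1$ are trivial.

\paragraph{Processing a partition.}
Suppose that $\cP$ is an ordered equitable partition of $G[K]$ that refines this coloring, and that $\Phi(\cP)$ is disconnected. Each component of $\Phi(\cP)$ gives a piece $K'\subsetneq K$. In a thin piece, mixed pairs are perfect matchings, so individualizing one vertex and refining makes all classes singletons. We label such a piece, colored by its classes, by trying the at most two vertices of its first class. Any other piece has at most $k$ types. We order them by their first classes and recurse. Finally we concatenate the labelings, ordering the pieces by their first classes.

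The types of $K'$ are determined by $K'$ and the colored graph $G[K]$, and they refine the types of $K$. Adjacency between two different pieces depends only on types. Hence the resulting ordered colored graph is an isomorphism invariant of $(G[K],\cP)$.

\paragraph{A call.}
A \emph{flip} is given by a symmetric $0/1$ matrix indexed by the types of $K$. It complements the adjacency of two vertices whenever the entry for their types is $1$. Let $\cP$ be the result of color refinement on $G[K]$. Apply the first possible step.
\begin{enumerate}
\item If $\Phi(\cP)$ is disconnected, process $\cP$ as above.
\item If some flip disconnects $G[K]$, take the lexicographically first one. The types of each component are its nonempty intersections with the types of $K$. Recurse on the components, sort them by their labeled graphs and the indices of the types they meet, and concatenate.
\item Otherwise, for each $v\in K$, individualize $v$, refine, and process the resulting partition. Return the labeling that gives the lexicographically smallest ordered colored graph.
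\end{enumerate}
By induction the output is canonical. We store all computed answers, so it remains to count the different calls.

Consider a set $K$ that reaches step 3. Choose at most $k-1$ vertices outside $K$ whose neighborhoods separate its types, and call this set $O$. The \emph{$O$-closure} of a set is obtained by repeatedly adding a vertex that is mixed on two current vertices with the same neighbors in $O$. The $O$-closure of a subset of $K$ stays inside $K$.

\begin{claim}
The set $K$ is the $O$-closure of at most $k+2$ vertices.
\end{claim}
\begin{proof}
Choose a representative $r_i$ of each type $i$. For a vertex $y\neq r_i$ of type $i$, draw an arc from $y$ to every vertex mixed on $\{y,r_i\}$. Let $D_1,\ldots,D_p$ be the strong components of this digraph on $K$ that have no entering arc and contain no representative. The representatives, together with one vertex from each $D_s$, have $O$-closure $K$. It therefore suffices to show $p\leq2$.

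If $u\in D_s$ and $y\in K\setminus D_s$ has type $j$, then
\begin{equation}\label{eq:source}
uy\in E(G)\iff ur_j\in E(G).
\end{equation}
So $u$ is not mixed on any class disjoint from $D_s$. As $\Phi(\cP)$ is connected, $D_s$ meets every class, and hence every type.

Suppose $p\geq3$. Take $u\in D_s$ of type $i$ and $u'\in D_{s'}$ of type $j$, with $s\neq s'$. By~\eqref{eq:source}, the pairs $ur_j$, $uu'$, and $r_iu'$ are all edges or all non-edges. Thus the adjacency of $u$ and $r_j$ is a function $f_s(i,j)$ of $s,i,j$ alone, and $f_s(i,j)=f_{s'}(j,i)$. It follows that
\[f_1(i,j)=f_2(j,i)=f_3(i,j)=f_1(j,i).\]
So $f_1$ is a flip. By~\eqref{eq:source} it disconnects $D_1$ from $K\setminus D_1$, and step 2 would have applied.
\end{proof}

Consequently, $O_k(n^{2k+1})$ different calls reach step 3. Steps 1 and 2 pass to disjoint proper subsets. Starting from the initial call, or from one choice of $v$ in step 3, they generate at most $2n$ calls before step 3 is used again. The total running time is polynomial.
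\end{proof}

\section{Triangle-free graphs}\label{sec:triangle}
Our goal in this section is the following theorem.

\begin{theorem}\label{thm:triangle}
The classes of $(K_3,P_7)$-free graphs and of $(K_3,S_{1,2,3})$-free graphs are tractable.
\end{theorem}

Throughout the section, $G$ is a prime graph from one of these classes. We write $[c;\,a;\,b\,b';\,d\,d'\,d'']$ for an induced $S_{1,2,3}$ with center $c$ and the listed legs.

\subsection{Making the classes independent}
The first lemma adapts analyses of shortest odd cycles from~\cite{Bonomo,DDP}.

\begin{lemma}\label{lem:Z}
The graph $G$ is bipartite, or is a cycle, or has a set $Z$ of at most ten vertices such that $G-N[Z]$ is edgeless.
\end{lemma}
\begin{proof}
Let $C=c_0c_1\ldots c_{\ell-1}$ be a shortest odd cycle. Suppose first that $\ell\geq7$. By minimality, a vertex outside $C$ has at most two neighbors on $C$, and if it has two, they are at distance two on $C$. A vertex with exactly one neighbor would yield both $P_7$ and $S_{1,2,3}$. If $G\neq C$, then some vertex $v$ can therefore replace a vertex $c_i$, giving another shortest odd cycle. The numbers of neighbors on the two cycles of a vertex mixed on $\{v,c_i\}$ would differ by one, although both lie in $\{0,2\}$. So $v$ and $c_i$ are twins, a contradiction.

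Now let $\ell=5$. Consider a component $D$ of $G-N[C]$ with an edge, and a vertex $t\in N(D)$. There is an induced path $t\,w\,w'$ with $w,w'\in D$. By symmetry, $N_C(t)$ is $\{c_0\}$ or $\{c_0,c_3\}$. Then $G$ contains $[c_0;\,c_4;\,c_1c_2;\,t\,w\,w']$. So in the $S_{1,2,3}$-free case no such $D$ exists, and we take $Z=V(C)$.

In the $P_7$-free case, $t$ is adjacent to $c_3$, as otherwise $w'w\,t\,c_0c_1c_2c_3$ is induced. Since $t\,c_0c_1c_2$ is induced, no induced path starts at $t$ and continues with three vertices of $D$. Hence every walk of even length in $D$ that starts in $N(t)$ also ends in $N(t)$. It follows that $D\setminus N(t)$ is independent.

Let $T_i$ be the set of vertices outside $C$ adjacent to $c_{i-1}$ and $c_{i+1}$. For fixed $i$, the sets $N(D)\cap T_i$ are nested. Otherwise two components, with a private neighbor of each in $T_i$, give a $P_7$ with middle vertex $c_{i+1}$. Whenever one of these sets is nonempty, choose $t_i$ in the smallest nonempty one. Every component $D$ with an edge is adjacent to some $t_i$, so $V(C)$ and the vertices $t_i$ form the required set.
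\end{proof}

Cycles have bounded valence. If $G$ is bipartite, color its two sides differently, trying both ways. Otherwise individualize $Z$. Say that two vertices outside $Z$ have the same \emph{kind} if they lie on the same side, or have the same neighbors in $Z$, respectively. There are at most $2^{10}$ kinds, and each is independent. In a piece with more than one vertex, every class lies within one kind.

\subsection{Cleaning}
The next lemma is our counterpart of the cleaning step of~\cite{source}.

\begin{lemma}\label{lem:clean}
A piece $K$ has at most $2^{10}$ types, or there are classes $A,B,C$ of $K$ and an induced path $p_1\ldots p_7$ such that
\[p_1,p_7\in A,\qquad p_2,p_6\in B,\qquad p_3,p_5\in C,\qquad p_4\notin K,\]
where $B$ is mixed with both $A$ and $C$, and $A$ is anticomplete to $C$.
\end{lemma}
\begin{proof}
Let $A,B,C$ be an induced path of $\Phi$. A vertex of $B$ has neighbors in both $A$ and $C$, and $G$ is triangle-free, so $A$ is anticomplete to $C$. Having the same neighbors in $A$, and having the same neighbors in $C$, are two equivalence relations on $B$. Neither is universal, so some $b,b'\in B$ are inequivalent in both. Their neighborhoods in $A$ and in $C$ are incomparable. This gives anticomplete induced paths $a\,b\,c$ and $a'b'c'$ with $a,a'\in A$ and $c,c'\in C$.

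If $A$ and $C$ have different types, then by symmetry some $u\notin K$ is complete to $C$ and anticomplete to $A$. It is also anticomplete to $B$, so $a\,b\,c\,u\,c'b'a'$ is the required path.

We may thus assume that the ends of every induced three-vertex path of $\Phi$ have the same type. Take two classes of the same kind, and a shortest path $X_0,\ldots,X_\ell$ between them in $\Phi$. We claim that $\ell$ is even. In the bipartite case this is clear. In the other case, if $\ell$ were odd, then $X_1$ and $X_\ell$ would have the same type and so the same neighbors in $Z$. Then $X_0\cup X_1$ would be independent, a contradiction. Hence classes of the same kind have the same type.
\end{proof}

For $P_7$-free graphs, Theorem~\ref{thm:pieces} now applies. For the rest of the section, let $G$ be $S_{1,2,3}$-free.

\subsection{The neighborhood of a $P_7$}
The \emph{trace} of a vertex $v$ outside an induced path $p_1\ldots p_7$ is $\{i : vp_i\in E(G)\}$. We write traces as strings of digits. The following lemma extends part of Lozin's analysis~\cite{Lozin} of the bipartite case.

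\begin{lemma}\label{lem:traces}
Every trace is one of the \emph{uniform} traces $\emptyset$, $246$, $1357$, or one of the \emph{special} traces
\[1,\quad 7,\quad 17,\quad 137,\quad 157,\quad 147,\quad 146,\quad 247.\]
Each special trace belongs to at most one vertex. A vertex with trace $146$ or $247$ has no neighbor outside the path. A vertex with any other special trace forms an induced $P_7$ with six vertices of the path.
\end{lemma}
\begin{proof}
Write $i$ for $p_i$. A trace contains no two consecutive numbers. The following traces of $v$, and their mirror images, are impossible.
\[
\begin{array}{ll@{\qquad}ll}
3:&[3;\,v;\,2\,1;\,4\,5\,6] & 4,\ 14:&[4;\,v;\,3\,2;\,5\,6\,7]\\
15,\ 135:&[5;\,4;\,6\,7;\,v\,1\,2] & 25:&[5;\,4;\,6\,7;\,v\,2\,1]\\
16,\ 136:&[6;\,7;\,5\,4;\,v\,1\,2] & 26:&[6;\,7;\,5\,4;\,v\,2\,1]
\end{array}
\]
Besides the traces in the statement, this leaves $2,13,24,35,46,57,6$. Each of them means that $v$ can replace some $p_i$ on the path. By symmetry let $i\leq4$. As $v$ and $p_i$ are not twins, some $w$ is mixed on them. After possibly exchanging their roles, $w$ is adjacent to $p_i$ and not to $v$. Then neither the trace $\tau$ of $w$ nor $\tau\setminus\{i\}$ has been excluded above. Up to reflection, this leaves the following cases, each of which yields $S_{1,2,3}$.
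\[
\begin{array}{c|l|l}
i&\tau&\text{induced }S_{1,2,3}\\\hline
1&1,\ 17&[2;\,v;\,1\,w;\,3\,4\,5]\\
1&157&[w;\,7;\,5\,4;\,1\,2\,v]\\
1&146&[w;\,4;\,6\,7;\,1\,2\,v]\\
2&2&[3;\,v;\,2\,w;\,4\,5\,6]\\
2&246&[w;\,4;\,6\,7;\,2\,1\,v]\\
3&13,\ 137&[4;\,v;\,5\,6;\,3\,w\,1]\\
3&1357&[w;\,1;\,7\,6;\,3\,4\,v]\\
4&24&[5;\,v;\,6\,7;\,4\,w\,2]\\
4&147&[w;\,1;\,7\,6;\,4\,3\,v]
\end{array}
\]
Thus no vertex of an induced $P_7$ can be replaced by another vertex.

If $v$ has trace $1$ or $17$, then $v\,1\,2\,3\,4\,5\,6$ is induced. For trace $137$ take $2\,1\,v\,7\,6\,5\,4$, and for $147$ take $3\,2\,1\,v\,7\,6\,5$. A second vertex with the same trace could replace $v$ on this new path, so there is none. If $v$ has trace $146$, a neighbor $w$ outside the path has a disjoint trace, necessarily $\emptyset$ or $7$. This gives $[v;\,w;\,6\,5;\,1\,2\,3]$. So $v$ has no such neighbor, and it is unique because $G$ has no twins. The remaining traces are symmetric.
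\end{proof}

\begin{lemma}\label{lem:thin}
A piece for which the second outcome of Lemma~\ref{lem:clean} holds is thin.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:traces}, any further vertex of $A$ has trace $\emptyset$, and any further vertex of $C$ has trace $246$. So $p_2$, and hence every vertex of $B$, has exactly one neighbor in $A$ and exactly one non-neighbor in $C$. A further vertex of $B$ would have a trace that contains $3$ or $5$, but not both $1$ and $7$. There is no such trace, so $|B|=2$. As $B$ is mixed with $A$ and $C$, also $|A|=|C|=2$.

The \emph{level} of a class is its distance from $\{A,B,C\}$ in $\Phi$. We prove by induction that each class $Q$ of level $j\geq1$ has size two and satisfies one of the following:
\begin{itemize}
\item $Q$ is not mixed with any class of level $j+1$; or
\item a vertex of $Q$ lies on an induced $P_7$ whose other vertices are $p_4$ or belong to classes of level less than $j$.
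\end{itemize}
For $j=1$, each vertex of $Q$ is mixed on $A$, $B$, or $C$. Its trace thus belongs to one of the pairs $\{1,7\}$, $\{137,157\}$, $\{146,247\}$. The numbers of neighbors in $A$ and $B$ determine the pair. The assertion follows from Lemma~\ref{lem:traces}.

Let $Q'$ have level $j+1\geq2$ and be mixed with a class $Q=\{q,q'\}$ of level $j$. Let $P$ be the path through $q$ given by induction. Exchanging the two vertices of every class of level at most $j$, and fixing $p_4$, is an automorphism of the graph induced on these vertices. It maps $P$ to a path $P'$ through $q'$.

A vertex $w\in Q'$ is adjacent to exactly one of $q,q'$. The class $Q'$ is complete or anticomplete to $p_4$ and to each class of level less than $j$. So the traces of $w$ on $P$ and $P'$ are, in some order, two fixed sets that differ in exactly one element. At least one of them, say $\tau$, is special. It is neither $146$ nor $247$, as these differ from every other possible trace in at least two elements. Every vertex of $Q'$ has trace $\tau$ on $P$ or on $P'$. Lemma~\ref{lem:traces} now gives $|Q'|\leq2$ and the required path.
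\end{proof}

Lemmas~\ref{lem:clean} and~\ref{lem:thin} verify the hypothesis of Theorem~\ref{thm:pieces}. Together with Lemma~\ref{lem:prime}, this proves Theorem~\ref{thm:triangle}.

\section{Diamond-free graphs}\label{sec:diamond}
We next prove the following theorem.

\begin{theorem}\label{thm:diamond}
For $H\in\{P_1+P_5,\ P_1+P_2+P_3\}$, the class of $(\mathrm{diamond},H)$-free graphs is tractable.
\end{theorem}

Let $G$ be a prime graph in the class, and write $H=P_1+H'$. Recall that diamond-free $H'$-free graphs have bounded clique-width. We use three consequences of diamond-freeness without further comment. Every neighborhood is a cluster graph. A vertex outside a maximal clique has at most one neighbor in it. Two vertices with two nonadjacent common neighbors are nonadjacent.

\subsection{Large cliques}

\begin{lemma}\label{lem:largeclique}
There is a constant $t$ such that if $\omega(G)\geq t$, then $G$ has bounded clique-width, or individualizing four vertices and refining gives valence at most one.
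\end{lemma}
\begin{proof}
Let $Q$ be a maximal clique of size at least $t$, let $U=V(G)\setminus Q$, and put $N_q=N(q)\cap U$ for $q\in Q$. These sets are disjoint. Any five vertices of $U$ have a common non-neighbor in $Q$, so $G[U]$ is $H'$-free. At most one $N_q$ is empty, as there are no twins. For large $t$, Ramsey's theorem gives distinct $q_1,\ldots,q_{20}$ and vertices $x_i\in N_{q_i}$ that form a clique or an independent set. Below, indices are \emph{generic} if they avoid the boundedly many indices that would create unwanted edges or coincidences.

\medskip\noindent\textbf{Case A.} The vertices $x_i$ form a clique.

Extend it to a maximal clique $Q'$. It is disjoint from $Q$. Let $R=U\setminus Q'$. If $v\in R\cap N_q$, then every other $v'\in R$ is adjacent to $v$ or $q$. Otherwise, for generic $i,j,l$, the vertex $v'$ is anticomplete both to the path $v\,q\,q_i\,x_i\,x_j$ and to the copy of $P_2+P_3$ formed by $x_jx_l$ and $v\,q\,q_i$. The same holds with $Q$ and $Q'$ exchanged.

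Suppose that three vertices of $Q$ have neighbors in $R$. Choosing one neighbor of each gives a triangle, and every other vertex of $R$ is adjacent to at least two of its vertices. So $R$ is a clique. Individualizing two vertices of $Q$ and two of $Q'$ then makes every class a clique, and the valence is at most one. The same applies if three vertices of $Q'$ have neighbors in $R$. Otherwise, deleting at most four vertices leaves the disjoint union of $G[R]$ and two cliques joined by a matching. This graph has bounded clique-width.

\medskip\noindent\textbf{Case B.} The vertices $x_i$ are independent, and $H=P_1+P_2+P_3$.

Since $Q$ supplies an edge anticomplete to any four vertices of $U$, the graph $G[U]$ is $(P_1+P_3)$-free. Hence each vertex of $U$ is adjacent to all $x_i$ or to at most one. Call the two sets $Y$ and $X$, respectively. The set $Y$ is independent, and it is complete to $X$ by $(P_1+P_3)$-freeness. An edge in $X$, together with $x_i\,q_i\,q_j$ and $x_l$ for generic $i,j,l$, would induce $H$. So $X$ is independent too. Complementing inside $Q$ and between $X$ and $Y$ leaves a forest of stars.

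\medskip\noindent\textbf{Case C.} The vertices $x_i$ are independent, and $H=P_1+P_5$.

Suppose that $v\in U$ has two neighbors and two non-neighbors among the $x_i$. We can then choose a neighbor $x_i$ and non-neighbors $x_j,x_l$ with $v\notin N_{q_i}\cup N_{q_j}$. Now $v\,x_i\,q_i\,q_j\,x_j$ and $x_l$ induce $H$. So every vertex of $U$ is \emph{sparse}, with at most one neighbor among the $x_i$, or \emph{dense}, with at most one non-neighbor. The set $Y$ of dense vertices is independent. Let $X_q$ be the set of sparse vertices in $N_q$. We make two observations, using generic indices.
\begin{enumerate}
\item Every sparse neighbor $v'$ of a vertex $v\in X_q$ lies in $X_q$. Otherwise $v'v\,q\,q_i\,x_i$ and $x_j$ induce $H$.
\item For all $q$, with at most one exception, $X_q$ is complete to $Y$.
\end{enumerate}
To see the second, let $y\in Y$ miss $v\in X_q$ and let $y'\in Y$ miss $v'\in X_{q'}$, with $q\neq q'$. If $y=y'$, we may assume $y\notin N_q$, and then $y\,x_i\,q_i\,q\,v$ and $v'$ induce $H$. So no vertex of $Y$ has non-neighbors in two of these sets. But then $v'y\,x_i\,y'v$ is an induced $P_5$ in $G[U]$, a contradiction.

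If $Y$ meets fewer than $20$ of the sets $N_q$, declare the corresponding vertices $q$ exceptional too. Otherwise repeat the argument, with the $x_i$ replaced by vertices of $Y$ from distinct sets $N_q$. All of $Y$ is then sparse. We get a new dense set $Y'$ and at most one more exception, such that for every non-exceptional $q$, each vertex of $Y\cap N_q$ has neighborhood $Y'$ in $U\setminus N_q$.

Delete the exceptional vertices of $Q$. Let $X^\circ$ and $Y^\circ$ be the unions of the sets $X_q$ and $Y\cap N_q$ over the remaining $q$, and let $W=U\setminus(X^\circ\cup Y^\circ)$. Then $X^\circ$ is complete to $Y^\circ$, and no vertex of $W$ is mixed on either set. One complementation inside $Q$ and three between sets leave the disjoint union of $G[W]$ and $P_4$-free graphs on the sets $\{q\}\cup N_q$. So $G$ has bounded clique-width.
\end{proof}

\subsection{Bounded clique number}
From now on $\omega(G)<t$. We may assume that $G$ contains an induced $H'$. Individualize its vertex set $Z$. As $G$ is $H$-free, $Z$ is dominating. Call a component of $G[N(u)]$ \emph{nontrivial} if it has at least two vertices. Since there are no twins, each nontrivial component has a neighbor outside $N[u]$.

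\begin{lemma}\label{lem:p5}
If $H=P_1+P_5$, then individualizing a bounded number of vertices and refining gives valence at most six.
\end{lemma}
\begin{proof}
Suppose that some $G[N(u)]$ has three nontrivial components $K_1,K_2,K_3$. A vertex $v\notin N[u]$ has neighbors in at most one of them. Indeed, neighbors in two give a $P_5$ centered at $v$ that is anticomplete to a vertex of the third. Choose edges $v_ix_i$ with $v_i\notin N[u]$ and $x_i\in K_i$, and let $x_1'\in K_1\setminus\{x_1\}$. If two of the $v_i$ are adjacent, say $v_1$ and $v_2$, then $x_1'x_1v_1v_2x_2$ and $x_3$ induce $H$. Otherwise $v_1x_1u\,x_2v_2$ and $v_3$ do.

So there are at most two nontrivial components for each $u\in Z$. Individualize all their vertices and refine. Now every class is independent, and no mixed pair lies in a single $N(u)$ with $u\in Z$. Consequently, for each mixed pair $X,Y$, some $u\in Z$ is complete to $Y$ and anticomplete to $X$.

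If $y,y'\in Y$ have different neighborhoods in $X$, there is an induced path $x\,y\,u\,y'x'$ with $x,x'\in X$. It must dominate $X$, so $X\subseteq N(y)\cup N(y')$. Thus the sets $X\setminus N(y)$, $y\in Y$, partition $X$ into at least two blocks of equal size. We show that these blocks are singletons when $|X|\geq7$, which proves the lemma.

Let $x_1,x_2$ lie in one block. Let $y\in Y$ miss this block and $y_0\in Y$ miss another. As $x_1,x_2$ are not twins, some class $W$ mixed with $X$ separates them. Take $w,w'\in W$, adjacent among $x_1,x_2$ only to $x_1$ and only to $x_2$, respectively. Since $w\,x_1y_0\,x_2\,w'$ and $y$ do not induce $H$, there is an edge between $Y$ and $W$. Its ends have at most one common neighbor in $X$, so the two blocks they miss cover all but at most one vertex of $X$. As $|X|\geq7$, the partitions of $X$ defined by $Y$ and by $W$ both have two blocks.

These two bisections are different, so all four intersections of their blocks are nonempty. Choose $y^*\in Y$ and $w^*\in W$ with at least two common neighbors in $X$. They are nonadjacent, and together with one vertex from each of the four intersections they induce $H$.
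\end{proof}

\begin{lemma}\label{lem:p2p3}
If $H=P_1+P_2+P_3$, then one of the following holds: $G$ has bounded clique-width; individualizing a bounded number of vertices and refining gives valence at most five; or $G$ becomes triangle-free after deleting two vertices.
\end{lemma}
\begin{proof}
For $u\in Z$, if $G[N(u)]$ has at most two nontrivial components, individualize their vertices. Otherwise choose a nontrivial component $K_1$ and a neighbor $v\notin N[u]$ of it. There is an induced $P_3$ in $K_1\cup\{v\}$. No other component has an edge anticomplete to $v$, as a third component would complete $H$. So every other nontrivial component is an edge with exactly one end adjacent to $v$. Individualize $v$ and $K_1$. After refinement, all classes are independent.

Since $G$ is $P_8$-free, we may assume that it has an induced $K_{3,3}$. Let $A,B$ be its sides, individualize them, and refine again. Let $V_A$ and $V_B$ be the sets of vertices complete to $A$ and to $B$, respectively, and let $R$ be the rest. Both $V_A$ and $V_B$ are independent. A vertex with two neighbors in one of $A,B$ has none in the other. It follows that any two classes have a common non-neighbor in $A\cup B$, unless one lies in $V_A$ and the other in $V_B$. Two classes with a common non-neighbor induce a $(P_2+P_3)$-free graph.

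Suppose that the valence exceeds five. By Lemma~\ref{lem:far}, there are classes $X,Y$ and vertices $y,y'\in Y$ such that
\[P=N_X(y)\setminus N_X(y')\quad\text{and}\quad P'=N_X(y')\setminus N_X(y)\]
have size at least four. Then $G[X\cup Y]$ contains $P_2+P_3$, so we may assume $X\subseteq V_A$ and $Y\subseteq V_B$. Moreover:
\begin{equation}\label{eq:dom}
\text{every vertex with at most one neighbor in $X$ is adjacent to $y$ or $y'$.}
\end{equation}
Indeed, such a vertex is otherwise anticomplete to a $P_2+P_3$ formed by $y$, $y'$, two vertices of $P$, and one of $P'$.

Let $W\subseteq R$ be a class, and choose $a\in A$ and $b\in B$ anticomplete to $W$. By Lemma~\ref{lem:far}, the vertices of $W$ have at most one neighbor or at most one non-neighbor in $X$. We claim that $W$ is complete to $X$ or to $Y$.
\begin{itemize}
\item Suppose that they have exactly one non-neighbor. Choose $w\in W$ that misses some $x''\in P'$, and two other vertices $x,x'\in P'$. Since $w$ is complete to $P$, it is not adjacent to $y$. Then $x''$, $yb$, and $x\,w\,x'$ induce $H$.
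\item Suppose that they have at most one neighbor and $W$ is not complete to $Y$. By~\eqref{eq:dom}, $W$ is mixed with $Y$. So $y$ has a neighbor $w'$ and a non-neighbor $w$ in $W$. Choose $x,x'\in P'$ anticomplete to $\{w,w'\}$. Then $w$, $yw'$, and $x\,a\,x'$ induce $H$.
\end{itemize}
Thus $R=R_X\cup R_Y$, where $R_X$ is complete to $X$ and $R_Y$ is complete to $Y$. The set $R_Y$ is independent. By~\eqref{eq:dom}, every vertex of $V_B$ has two neighbors in $X$, so $V_B\cup R_X$ is independent as well.

Every triangle therefore has one vertex in each of the independent sets $V_B\cup R_X$, $V_A$, and $R_Y$. Call these vertices $s,v,w$. By~\eqref{eq:dom}, one of $y,y'$ is a common neighbor of $v$ and $w$. It is not adjacent to $s$, so by diamond-freeness it equals $s$. Hence $G-\{y,y'\}$ is triangle-free.
\end{proof}

The graph $P_1+P_2+P_3$ is an induced subgraph of $S_{1,2,3}$, so Theorem~\ref{thm:triangle} handles the last outcome. All other outcomes of Lemmas~\ref{lem:largeclique}--\ref{lem:p2p3} fall under Theorem~\ref{thm:tools}. With Lemma~\ref{lem:prime}, this proves Theorem~\ref{thm:diamond}.

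\section{Gem-free graphs}\label{sec:gem}
One class remains.

\begin{theorem}\label{thm:gem}
The class of $(\mathrm{gem},P_2+P_3)$-free graphs is tractable.
\end{theorem}

\subsection{Bounded clique number}
For bounded clique number, Schweitzer~\cite{Schweitzer} proved a more general result, in which two stars are excluded. We include a short proof of the colored version that we need.

\begin{lemma}\label{lem:bounded}
For each fixed $t$, the $(P_2+P_3)$-free graphs with clique number at most $t$ form a tractable class.
\end{lemma}
\begin{proof}
For a set $Z$, a \emph{cell} is a maximal set of vertices outside $Z$ with the same neighbors in $Z$. There is a set $Z$ of size at most $2^{t+1}$ whose cells are cluster graphs. To find it, take an edge $uv$, if there is one, and recurse in $N(u)$ and $N(v)$, which have smaller clique number. The vertices anticomplete to $uv$ induce a cluster graph. Individualize $Z$.

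Any $t+1$ vertices of a cell $S$ include two nonadjacent ones. For nonadjacent $y,z$ this gives
\begin{equation}\label{eq:nested}
|N_S(y)\setminus N_S(z)|>2t\quad\Longrightarrow\quad N_S(z)\subseteq N_S(y).
\end{equation}
Indeed, a vertex $x'\in N_S(z)\setminus N_S(y)$ would be anticomplete to two nonadjacent vertices $x_1,x_2\in N_S(y)\setminus N_S(z)$. Then $zx'$ and $x_1y\,x_2$ would induce $P_2+P_3$.

Call an edge inside a cell \emph{$S$-wide} if each end has more than $5t$ neighbors in $S$ that the other end misses. Suppose that $S$-wide edges $yy'$ and $zz'$ lie in different components of one cell. Let $y$ have the most neighbors in $S$ among these four vertices. By~\eqref{eq:nested}, $z$ and $z'$ each have at most $2t$ neighbors in $S\setminus N(y)$. So more than $t$ neighbors of $y'$ in $S$ are anticomplete to $zz'$. Two of them are nonadjacent, and we again obtain $P_2+P_3$.

Hence only a bounded number of vertices lie on wide edges. Individualize them and refine. Each vertex has fewer than $t$ neighbors in its own class. If the valence exceeded $10t$, Lemma~\ref{lem:far} would give two vertices of one class, each with more than $5t$ private neighbors in some cell. By~\eqref{eq:nested} they would be adjacent, and so would form a wide edge. This is impossible, and Theorem~\ref{thm:tools} applies.
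\end{proof}

\subsection{Neighborhoods in a clique}
Let $G$ be a prime $(\mathrm{gem},P_2+P_3)$-free graph. For a clique $Q$ and a vertex $v\notin Q$, we now call $T_v=N_Q(v)$ the \emph{trace} of $v$.

\begin{lemma}\label{lem:cross}
Suppose that $T_u,T_v$ are distinct, intersecting, proper subsets of $Q$. Then one of the following holds:
\begin{enumerate}
\item the traces are nested, and $u,v$ are nonadjacent;
\item $T_u\cup T_v=Q$, the vertices $u,v$ are adjacent, and no common neighbor of $u$ and $v$ is anticomplete to $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $q\in T_u\cap T_v$ and, by symmetry, $a\in T_u\setminus T_v$. If $u,v$ are nonadjacent, a vertex $b\in T_v\setminus T_u$ would give an induced path $u\,a\,b\,v$ in $N(q)$. If they are adjacent, a vertex $b\in Q\setminus(T_u\cup T_v)$ would give $v\,u\,a\,b$ in $N(q)$. A common neighbor $w$ anticomplete to $Q$ would give $w\,v\,q\,a$ in $N(u)$.
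\end{proof}

Put $c=2^{20}$.

\begin{lemma}\label{lem:prism}
If an edge is anticomplete to a clique of size greater than $c$, then $V(G)$ is the union of two cliques.
\end{lemma}
\begin{proof}
Let $uv$ be the edge, and let $Q$ be the component of the cluster graph $G-N[u]-N[v]$ that contains the clique. As there are no twins, at least $20$ different nonempty proper traces occur on $Q$. Their vertices lie in $N(u)\cup N(v)$, so we may assume that ten of them occur in $N(u)$. Choose one neighbor of $u$ for each of these ten traces.

The traces of two nonadjacent chosen vertices together miss at most one vertex of $Q$, since these vertices form a $P_3$ with $u$. By Lemma~\ref{lem:cross}, two intersecting traces must be nested, and then the larger one misses exactly one vertex. At most one chosen trace misses exactly one vertex, and we discard it. The remaining traces are pairwise disjoint, so their vertices are pairwise adjacent. We obtain cliques $A=\{a_1,\ldots,a_9\}$ and $B=\{b_1,\ldots,b_9\}$, with $a_i$ adjacent to $b_j$ exactly when $i=j$.

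Let $x\notin A\cup B$. By gem-freeness, $x$ is adjacent to both $a_i$ and $b_i$ for at most two indices $i$. If $x$ is mixed on $A$, it forms a $P_3$ with two vertices of $A$, and so has at least six neighbors in $B$. The same holds with $A$ and $B$ exchanged. Hence $x$ is not mixed on both. It follows that $x$ is anticomplete to $A\cup B$, or is complete to one of $A,B$ and has at most two neighbors in the other.

Let $A^+$ consist of $A$ and the vertices complete to it, and define $B^+$ likewise. Two nonadjacent vertices of $A^+$ would form, with $a_1$, a $P_3$ anticomplete to an edge of $B$. So would a vertex of $A^+$ together with a neighbor anticomplete to $A\cup B$. Thus $A^+$ and, symmetrically, $B^+$ are cliques, and by connectivity they cover $V(G)$.
\end{proof}

\subsection{Large cliques are rigid}

\begin{lemma}\label{lem:rigid}
Suppose that no edge is anticomplete to a clique of size greater than $c$. Let $Q$ be a maximum clique, with $|Q|>4c$. Then $\omega(G-Q)$ is bounded by a constant. Moreover, individualizing at most $4c$ vertices and refining makes every vertex of $Q$ a singleton class.
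\end{lemma}
\begin{proof}
Every trace on $Q$ is a proper subset. Let $\cC$ consist of all nonempty traces and their complements in $Q$. By Lemma~\ref{lem:cross}, any two members of $\cC$ are \emph{non-crossing}: they are nested, disjoint, or together cover $Q$.

\begin{claim}\label{cl:grow}
Every $C\in\cC$ with $|Q\setminus C|>c$ has a proper superset in $\cC$ of size at most $|C|+c$.
\end{claim}
\begin{proof}
Put $C'=Q\setminus C$. By non-crossing, the following sets, together with the set $E$ of vertices with empty trace, partition $V(G)$:
\begin{align*}
F_1&=C\cup\{v: C'\subseteq T_v\},& N_1&=\{v:\emptyset\neq T_v\subseteq C\},\\
F_2&=C'\cup\{v: C\subsetneq T_v\},& N_2&=\{v:\emptyset\neq T_v\subsetneq C'\}.
\end{align*}
If the claim fails, every vertex of $N_2$ misses more than $c$ vertices of $C'$.

By Lemma~\ref{lem:cross}, $F_1$ is complete to $F_2$, $N_1$ is anticomplete to $F_2$, and $N_2$ is anticomplete to $F_1$. There is no edge between $N_1$ and $N_2$, and no edge from $E$ to $E\cup N_1\cup N_2$, as such an edge would be anticomplete to more than $c$ vertices of $C'$. By Lemma~\ref{lem:cross} again, no vertex of $E$ has neighbors in both $F_1$ and $F_2$.

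Thus $F_1\cup N_1$, together with the vertices of $E$ that have a neighbor in $F_1$, is one side of a split. This side contains $C$ and a vertex with trace $C$ or $C'$, and the other side contains $C'$. This contradicts primality.
\end{proof}

The family $\cC$ is nonempty. Applying Claim~\ref{cl:grow} repeatedly to one member and to its complement gives a chain in $\cC$. It runs from size at most $c$ to size at least $|Q|-c$, in steps of at most $c$. So there are disjoint $L,R\in\cC$, each of size greater than $c$ and at most $2c$. Let $M=Q\setminus(L\cup R)$.

No member of $\cC$ is contained in $M$. Otherwise take a maximal such member and enlarge it by Claim~\ref{cl:grow}. The new set meets $M$, meets $L$ or $R$, and has at most $c$ elements outside $M$. It therefore crosses $L$ or $R$.

Since no trace crosses $L$ or $R$, each nonempty trace $T$ now has one of three forms:
\begin{enumerate}
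\item $T$ or $Q\setminus T$ is contained in $L$ or in $R$;
\item $T$ contains $L$ and is disjoint from $R$;
\item $T$ contains $R$ and is disjoint from $L$.
\end{enumerate}
There is a bounded number of traces of the first form. Those of the second form are nested, and so are those of the third.

If two adjacent vertices have the same trace $T$, then $|Q\setminus T|\leq c$. As $Q$ is maximum, a clique of vertices with the same trace thus has size at most $c$. By Lemma~\ref{lem:cross}, a clique in $G-Q$ uses at most one trace of the second form and at most one of the third. Hence $\omega(G-Q)$ is bounded.

Finally, individualize $L\cup R$ and refine. No trace contains $L\cup R$, so $M$ is exactly the set of common neighbors of $L\cup R$, and it is a union of classes. The trace of a vertex is determined by its neighbors in $L\cup R$ and by its number of neighbors in $M$. So the trace is constant on each class outside $Q$. Two vertices of $M$ in one class would then be twins.
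\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gem}]
By Lemma~\ref{lem:prime}, we may assume that $G$ is prime. If $V(G)$ is the union of two cliques, the complement of $G$ is bipartite and $(P_1+P_4)$-free. It is then $P_7$-free, and Theorem~\ref{thm:triangle} applies. If $\omega(G)\leq4c$, use Lemma~\ref{lem:bounded}. Otherwise, by Lemmas~\ref{lem:prism} and~\ref{lem:rigid}, we can individualize at most $4c$ vertices, refine, and delete the singleton classes so that the remaining graph has bounded clique number. Lemma~\ref{lem:bounded} applies again.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Since $S_{1,1,3}$ is an induced subgraph of $S_{1,2,3}$, Theorem~\ref{thm:triangle} covers the three pairs containing $K_3$. Theorem~\ref{thm:diamond} covers the two pairs containing the diamond, and Theorem~\ref{thm:gem} covers the last pair. This proves Theorem~\ref{thm:main}.

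Equivalent pairs have the same complexity, so Corollary~\ref{cor:main} follows from Theorems~\ref{thm:known} and~\ref{thm:main}.

\section{Conclusion}
Our algorithm for triangle-free graphs is combinatorial. For the other three classes we call the algorithm of Luks, and it would be interesting to know whether group theory can be avoided.

\begin{problem}
Do the six classes of Theorem~\ref{thm:known} have bounded Weisfeiler--Leman dimension?
\end{problem}

Color refinement also separates the vertices of long chains of nested neighborhoods at no cost. Such chains can matter for clique-width, so our proofs do not decide the five clique-width questions of~\cite{Bonamy}.

Finally, the proof of Theorem~\ref{thm:pieces} does not mention forbidden subgraphs, and it may be useful for other classes.

\begin{problem}
Which hereditary classes have the property that, after a bounded number of vertices is individualized, every piece is thin or has a bounded number of types?
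\end{problem}

\end{document}
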